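# Matroids with coefficients and Milnor K-theory

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the algebraic K-theory of matroids over an idyll $F$. Apart from a summand contributed by loops, $K_1$ and $K_2$ are the Milnor K-groups of $F$. For valuated matroids we compute the K-groups in every degree. Both results rest on a localization theorem, proved using the edgewise subdivision of a 2-Segal object.

## 1. Introduction

Matroids over an idyll $F$, in the sense of Baker and Bowler [BB], include linear subspaces, oriented matroids and valuated matroids. Their restrictions and contractions behave like subobjects and quotients, so Waldhausen's construction applies to them. This was carried out for ordinary matroids by Eppolito, Jun and Szczesny [EJS], and for perfect idylls by Jun, Sistko and Wright [JSW]. Write $K_n(\mathrm{Mat}_F)$ for the resulting groups.

**Theorem 1.1** (Jun–Sistko–Wright). *For every perfect idyll, $K_0(\mathrm{Mat}_F)\cong\mathbb Z\oplus\mathbb Z$.*

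Thus $K_0$ does not see the coefficients. Whether the higher groups do is a question raised in [JSW, Remark 5.6]. For ordinary matroids, the stable stems embed in the K-groups [EJS], and Wittich has recently computed $K_1$ [Wi]. For other idylls we have found no computation above degree zero in the literature.

Let $G=F^\times$, let $N_F$ be the null set of $F$, and imitate Milnor's presentation by setting
$$K_2^M(F)=(G\otimes G)\big/\big\langle\, a\otimes(-a),\ \ x\otimes y\ \text{ for } x+y-1\in N_F\,\big\rangle .$$

**Theorem 1.2** (Section 6). *For every idyll $F$ there are natural isomorphisms*
$$K_1(\mathrm{Mat}_F)\cong\pi_1^s(BG_+)\oplus G,\qquad K_2(\mathrm{Mat}_F)\cong\pi_2^s(BG_+)\oplus K_2^M(F).$$

So $K_1$ sees the multiplication of $F$, and $K_2$ sees its addition. For example, $K_2\cong(\mathbb Z/2)^3$ for oriented matroids, while $K_2\cong(\mathbb Z/2)^2$ for matroids over $\mathbb F_3$, which has the same units.

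For the tropical hyperfield $\mathbb T_\Gamma$, whose matroids are the $\Gamma$-valuated matroids, we obtain a complete answer.

**Theorem 1.3** (Section 8). *Let $\Gamma$ be a nonzero subgroup of $\mathbb R$. For all $n\ge0$,*
$$K_n(\mathrm{Mat}_{\mathbb T_\Gamma})\cong\pi_n^s(B\Gamma_+)\oplus\Lambda^n_{\mathbb Z}\Gamma .$$

The relations defining $K_2^M(\mathbb T_\Gamma)$ reduce to $a\otimes a=0$, so the second summand is again Milnor K-theory. For a general idyll we do not determine $K_n$ when $n\ge3$. In particular, this remains open for oriented matroids.

In one step we view the edgewise subdivision as in Hackney [Ha], who showed, for a purpose concerning operadic categories, that upper and lower décalage give factorization systems in both orders on the edgewise subdivision of a 2-Segal set. For matroids the two classes are contractions and restrictions. Quillen's proof of the additivity theorem [Q1] uses pushouts that matroids lack. We replace them by a contracting homotopy that moves first along one class and then along the other. The resulting localization theorem removes the loops. It lets us import the K-theory of fields for Theorem 1.2, and it reduces Theorem 1.3 to a question about tropical polynomials.

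**Remark 1.4** (Related ideas). The passage from additivity to localization follows Waldhausen [Wa]. The filtration in Section 3 is modelled on Rognes's rank filtration [Ro], and its cells are topological counterparts of the generators of the matroid complexes in [BBZ]. Steinberg relations arise from four points on a line in Hutchinson's proof of Matsumoto's theorem [Hu]. The functions in Section 8 generalize the hives attached to tropical polynomials in [Sp]. The appendix uses signed Minkowski sums of simplices [ABD]; for related factorizations see [LT].

### Outline

Section 2 fixes the definitions, and Section 3 builds the K-theory spectrum from connected matroids. Section 4 proves the localization theorem, which Section 5 applies to fields. Section 6 computes $K_1$ and $K_2$. Valuated matroids occupy Sections 7 and 8 and the appendix.

### Notation

We write $\mathbb S[Y]=\Sigma^\infty Y_+$. Categories are replaced by their nerves before realization, and orbits are homotopy orbits. A matroid has finite ground set $E$, rank function $r$ and closure operator $\operatorname{cl}$.

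## 2. Matroids over an idyll

We recall what is needed from [BB, JSW]. An *idyll* is an abelian group $G$ with a zero adjoined, together with a proper ideal $N_F\subset\mathbb N[G]$ such that $1+(-1)\in N_F$ for a unique element $-1\in G$. The initial idyll is $\mathbb F_1^\pm$, with units $\pm1$. Matroids over the terminal idyll $\mathbb K$ are ordinary matroids.

An *$F$-matroid* of rank $r$ is a nonzero alternating function $\mu\colon E^r\to F$, taken up to multiplication by $G$, satisfying
$$\sum_k(-1)^k\mu(x_0,\dots,\widehat{x_k},\dots,x_r)\,\mu(x_k,y_2,\dots,y_r)\in N_F .$$
Its support is the set of bases of the underlying matroid. An isomorphism is a bijection combined with a rescaling $\lambda\in G^E$, which multiplies $\mu(x)$ by $\prod_i\lambda_{x_i}$.

Restrictions $M|A$ and contractions $M/A$ obey the usual identities. Call a basis $B$ *compatible* with $A$ if $|B\cap A|=r(A)$. We will use the following facts.

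- **(M1)** Contracting a loop is the same as deleting it, and loops can be adjoined to an $F$-matroid in exactly one way.
- **(M2)** On bases compatible with $A$, the function $\mu$ is, up to a constant, the product of the functions of $M|A$ and $M/A$. In particular, $M$ is the direct sum of its connected components.

**Definition 2.1.** Let $X_n$ be the groupoid of $F$-matroids with a flag $\varnothing=A_0\subset\dots\subset A_n=E$. A map $\alpha\colon[k]\to[n]$ acts by passing to $M|A_{\alpha(k)}/A_{\alpha(0)}$ with the induced flag. The minors $M|A_i/A_{i-1}$ are the *layers* of $M$. Put $K_n(\mathrm{Mat}_F)=\pi_{n+1}|X|$.

For perfect $F$, this is the Waldhausen construction of [JSW] with the distinguished loop omitted. The definition makes sense for every idyll.

For a finite pointed set $I$, let $X\langle I\rangle$ be the variant in which every connected component is labelled by a non-base element of $I$. A pointed map changes the labels and deletes the components sent to the base point. By (M2) and Segal's theorem [S2], the spaces $|X\langle S^k\rangle|$ form an $\Omega$-spectrum. Its desuspension $K=K(\mathrm{Mat}_F)$ has the homotopy groups just defined.

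## 3. Cells from connected matroids

Let $\mathcal C$ be a nonempty minor-closed class of ordinary matroids. Allowing only $F$-matroids whose underlying matroid lies in $\mathcal C$ gives $X^{\mathcal C}\langle I\rangle\subset X\langle I\rangle$. Let $K^{\mathcal C}$ be the desuspension of the prespectrum $|X^{\mathcal C}\langle S^k\rangle|$.

**Proposition 3.1.** *Suppose minor-closed classes $\mathcal C'\subset\mathcal C$ differ by the isomorphism class of one matroid $N$ on $E$. If $N$ is disconnected, then $K^{\mathcal C'}\simeq K^{\mathcal C}$. If $N$ is connected, the cofiber of $K^{\mathcal C'}\to K^{\mathcal C}$ is*
$$\bigoplus_M\Sigma^{-1}(\Sigma^\infty S^E)_{h\operatorname{Aut}M},$$
*where $M$ runs over the isomorphism classes of $F$-matroids with underlying matroid $N$.*

*Proof.* Collapse $X^{\mathcal C'}\langle I\rangle$ inside $X^{\mathcal C}\langle I\rangle$. An $n$-simplex other than the base point consists of some $M$ as above, a function $E\to\{1,\dots,n\}$ recording the flag, and labels on the $d$ components of $N$. Any structure map that removes an element produces a proper minor, hence the base point. The quotient therefore realizes to
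$$\bigvee_M(S^E\wedge I^{\wedge d})_{h\operatorname{Aut}M}.$$
For $I=S^k$ and $d\ge2$ this space is $(2k-1)$-connected, so the spectrum vanishes. For $d=1$ it is the $k$-fold suspension of its value at $k=0$. ∎

Thus a connected matroid with $m$ elements contributes cells of dimension at least $m-1$. Let $\mathcal L$ be the class of rank zero matroids. Its only connected member is the loop, so $K^{\mathcal L}\simeq\mathbb S[BG]$. Turning all elements into loops retracts $K$ onto $K^{\mathcal L}$. Hence
$$K\simeq\mathbb S[BG]\oplus\widetilde K,\qquad\widetilde K:=K/K^{\mathcal L}. \tag{3.1}$$
We likewise put $\widetilde K^{\mathcal C}=K^{\mathcal C}/K^{\mathcal L}$ when $\mathcal L\subset\mathcal C$. The one-element matroid of rank one gives the *coloop map* $\mathbb S[BG]\to\widetilde K$.

Constant rescalings are central automorphisms, compatible with minors and labels. They make $K^{\mathcal C}$ an $\mathbb S[BG]$-module, and the loop and coloop maps are module maps.

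## 4. Edgewise subdivision and localization

In this section we find a model for $\widetilde K$ in which passage to a spanning subset is inverted.

**Definition 4.1.** The category $\mathcal W_n$ has the same objects as $X_n$. A morphism $M\to M'$ is an isomorphism of $M$, with its flag, onto a restriction $M'|S$ such that $S\cap A_i'$ spans $A_i'$ for every $i$.

Given a spanning set $E_0$ of $M$, call $A\subset E$ *supported* if $A\cap E_0$ spans $A$. Suppose $C\subset R$ are supported. The elements of $C\setminus E_0$ become loops after contracting $C\cap E_0$, so (M1) gives
$$(M|R/C)\big|\big(E_0\cap(R\setminus C)\big)=M|(R\cap E_0)\big/(C\cap E_0). \tag{4.1}$$
For $C\subset A\subset R$ we have $r((A\cap E_0)\cup C)=r(A\cap E_0)$. So $A$ is supported in $M$ exactly when $A\setminus C$ is supported in $M|R/C$.

It follows that $\mathcal W_\bullet$ is a simplicial category. The groupoid of $m$-chains in $\mathcal W_n$ is equivalent to the groupoid $W_{m,n}$ of $F$-matroids with subsets $E_0\subset\dots\subset E_m=E$ and a flag of $n$ layers, all of whose terms are supported. These form a bisimplicial groupoid with $W_{0,\bullet}=X$ and $|W|\simeq|\mathcal W_\bullet|$.

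The edgewise subdivision $n\mapsto W_{m,2n+1}$ is levelwise equivalent to the groupoid-valued nerve of the following category $Q_m$. Its objects are the $(M,E_\bullet)$ with $E_0$ spanning. A morphism $N\to M$ is a pair $C\subset R$ of supported sets with a filtered isomorphism $N\cong M|R/C$. In particular $W_{m,\bullet}$ is 2-Segal, and $|W_{m,\bullet}|\simeq|Q_m|$ by [S1, Appendix 1].

The upper décalage supplies the morphisms with $R=E$, and the lower décalage those with $C=\varnothing$. The two factorizations of [Ha, Section 4] here read
$$M|R/C\longrightarrow M|R\longrightarrow M,\qquad M|R/C\longrightarrow M/C\longrightarrow M .$$
Their middle terms are independent coordinates on the slice over $M$. Indeed, this slice is equivalent to the poset of supported pairs $C\subset R$, with $(C,R)\le(C',R')$ when $C'\subset C$ and $R\subset R'$. The upper class changes only $C$, and the lower class changes only $R$.

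**Proposition 4.2.** *Taking $M|E_0$ and the sets $E_i\setminus E_{i-1}$ gives an equivalence*
$$|W_{m,\bullet}|\simeq|X|\times|X^{\mathcal L}|^m .$$

*Proof.* Let $Q_m'\subset Q_m$ be the full subcategory where $E\setminus E_0$ consists of loops. By (M1), the stated functor restricts to an equivalence of categories $Q_m'\simeq Q_0\times(Q_0^{\mathcal L})^m$. By Quillen's Theorem A [Q1], it suffices to show that each comma category $Q_m'\downarrow M$ is contractible.

This comma category is equivalent to the poset of supported pairs with $R\setminus E_0\subset\operatorname{cl}(C)$. Consider
$$(C,R)\ \le\ (C\cap E_0,\,R)\ \ge\ (C\cap E_0,\,R\cap E_0)\ \le\ (\varnothing,E_0).$$
The first step lies in the upper class and the second in the lower class. Each term is monotone in $(C,R)$. Each term also belongs to the poset, because $\operatorname{cl}(C\cap E_0)=\operatorname{cl}(C)$. So the identity is homotopic to a constant map. ∎

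**Theorem 4.3.** *The map $|X|\to|X^{\mathcal L}|\times|W|$ is an equivalence, and $\pi_n\widetilde K\cong\pi_{n+1}|W|$.*

*Proof.* Put $Y_m=|W_{m,\bullet}|$, and let $Z_m$ be the analogous space for rank zero matroids. Turning all elements into loops gives a map $Y\to Z$ of simplicial spaces. These spaces are connected and are pointed by the empty matroid.

By Proposition 4.2, the vertex $0$ of $[m]$ induces an equivalence from the homotopy fiber of $Y_m\to Z_m$ to that of $Y_0\to Z_0$. So does its section, the total degeneracy. Every simplicial operator carries total degeneracies to total degeneracies, and therefore induces an equivalence of fibers. All naturality squares of $Y\to Z$ are thus homotopy pullbacks. By [S2, Proposition 1.6],
$$Y_0\simeq Z_0\times^h_{|Z|}|Y|.$$
In rank zero, each $\mathcal W_n$ has the empty matroid as an initial object, so $|Z|$ is contractible. This proves the first claim. The second follows because $|X^{\mathcal L}|\to|W|$ factors through $|Z|$. ∎

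## 5. Fields

A matroid over a field $k$ is an isomorphism class of finite spanning families in a vector space. Taking this vector space is compatible with minors and direct sums, and it sends loops to zero. We obtain a map from $\widetilde K(\mathrm{Mat}_k)$ to Quillen's spectrum $K(k)$.

**Proposition 5.1.** *This map is an equivalence. It identifies the coloop map with the usual map $\mathbb S[Bk^\times]\to K(k)$.*

*Proof.* The functor from $\mathcal W_n$ to the groupoid of flags of vector spaces is simplicial. Its comma category over a flag $V_\bullet$ consists of families of vectors in $V_n$ with $A_i$ spanning $V_i$. Fix one such family $M_0$. The natural inclusions $M\to M\sqcup M_0\leftarrow M_0$ contract the comma category. Now apply Theorem A and Theorem 4.3. The last statement holds because the coloop is sent to a line. ∎

## 6. The groups $K_1$ and $K_2$

Let $\Pi_*=\pi_*\mathbb S[BG]$, and write $[a]\in\Pi_1$ for the class of $a\in G$. We have $\Pi_1=\mathbb Z/2\{\eta\}\oplus G$ and
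$$\Pi_2=\mathbb Z/2\{\eta^2\}\ \oplus\ (G\otimes G)/\langle a\otimes b+b\otimes a\rangle, \tag{6.1}$$
where $a\otimes b$ corresponds to $[a][b]$, and $[a]^2=\eta[a]$. This is standard; compare [BrL, Section 4]. It follows from the Atiyah–Hirzebruch sequence $0\to G/2\to\pi_2^s(BG)\to\Lambda^2G\to0$ and the fact that the Hopf construction on the circle is $\eta$. For a field, the map to $K_*(k)$ sends $\eta$ to $-1$ and $[a][b]$ to the Steinberg symbol, up to a sign convention [We, Chapter IV].

We first treat the class $\mathcal R$ of regular matroids. A regular matroid has exactly one rescaling class of $F$-structures over every idyll [BL, Section 7].

**Lemma 6.1.** *The coloop map induces isomorphisms*
$$G\cong\pi_1\widetilde K^{\mathcal R},\qquad(G\otimes G)/\langle a\otimes(-a)\rangle\cong\pi_2\widetilde K^{\mathcal R}.$$

*Proof.* Let $D(F)$ be the cofiber of the coloop map $\mathbb S[BG]\to\widetilde K^{\mathcal R}$. Suppose $M$ has connected regular underlying matroid $N$. Only constant rescalings fix $M$, so uniqueness of the rescaling class gives a central extension
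$$1\to G\to\operatorname{Aut}M\to\operatorname{Aut}N\to1 .$$
By Proposition 3.1, passage to underlying matroids induces an equivalence $D(F)_{hBG}\simeq D(\mathbb K)$, one cell at a time. In particular $D(\mathbb F_2)\simeq D(\mathbb K)$.

Binary matroids with at most six elements are regular. By Propositions 3.1 and 5.1, $D(\mathbb F_2)$ therefore has the same homotopy groups as the cofiber of $\mathbb S\to K(\mathbb F_2)$ through degree four. By Quillen, $K_1(\mathbb F_2)=K_2(\mathbb F_2)=0$, and $\pi_3^s\to K_3(\mathbb F_2)=\mathbb Z/3$ is onto [Q2, Q3]. So $D(\mathbb F_2)$ is 1-connected. Its $\pi_2$ has order two, generated by a class $\bar\gamma$ with boundary $\eta$, and its $\pi_3$ is generated by $\eta\bar\gamma$.

The fiber of $D(F)\to D(F)_{hBG}$ is $J\otimes_{\mathbb S[BG]}D(F)$, where the augmentation ideal $J$ is connected and $\pi_1J=G$. Hence $D(F)$ is also 1-connected, and $\pi_2D(F)=\{0,\gamma\}$ with $\gamma$ lifting $\bar\gamma$. Moreover the sequence
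$$G\otimes\pi_2D(F)\to\pi_3D(F)\to\pi_3D(\mathbb F_2)$$
is exact, and its first map is given by the module structure. It follows that $\pi_3D(F)=\Pi_1\cdot\gamma$.

Let $\theta\in\Pi_1$ be the boundary of $\gamma$. It is natural in $F$, so it comes from $\mathbb F_1^\pm$ and has the form $\alpha\eta+\beta[-1]$, with $\alpha,\beta\in\mathbb Z/2$ independent of $F$. The case $F=\mathbb F_2$ gives $\alpha=1$. Since $\theta$ must vanish in $K_1(\mathbb Q)$, also $\beta=1$.

In particular $\theta\neq0$. The long exact sequence now gives
$$\pi_1\widetilde K^{\mathcal R}=\Pi_1/\theta\cong G,\qquad\pi_2\widetilde K^{\mathcal R}=\Pi_2/\theta\,\Pi_1 .$$
In (6.1), the relation $\theta\eta=0$ eliminates $\eta^2$, and $\theta[a]=[-a][a]$. Finally, the relations $a\otimes(-a)=0$ imply antisymmetry, as one sees by expanding $ab\otimes(-ab)$. ∎

We write $\{a,b\}$ for the image of $a\otimes b$.

*Proof of Theorem 1.2.* The only nonregular matroid with at most four elements is $U_{2,4}$. By Proposition 3.1, $\pi_1\widetilde K=\pi_1\widetilde K^{\mathcal R}$. Likewise $\pi_2\widetilde K$ is the quotient of $\pi_2\widetilde K^{\mathcal R}$ by the attaching classes of the 3-cells given by the $F$-structures on $U_{2,4}$.

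Such a structure is determined up to rescaling by
$$x=\frac{\mu_{12}\mu_{34}}{\mu_{13}\mu_{24}},\qquad y=\frac{\mu_{14}\mu_{23}}{\mu_{13}\mu_{24}},$$
as one sees by normalizing $\mu_{12}=\mu_{13}=\mu_{14}=\mu_{23}=1$. The only constraint is $x+y-1\in N_F$.

Every such structure is therefore pushed forward from the idyll $\mathbb U$ whose units are $\pm x^iy^j$ and whose null set is generated by $1-1$ and $x+y-1$. By Lemma 6.1, the attaching class over $\mathbb U$ has the form
$$\epsilon_0\{-1,-1\}+\epsilon_1\{-1,x\}+\epsilon_2\{-1,y\}+d\,\{x,y\},\qquad\epsilon_i\in\mathbb Z/2,\ d\in\mathbb Z .$$
Map $\mathbb U$ to $\mathbb Q(x)$ by $y\mapsto1-x$. By Proposition 5.1, this class vanishes in $K_2(\mathbb Q(x))$.

An ordering of a field defines a homomorphism $K_2\to\mathbb Z/2$ that is nonzero on $\{a,b\}$ exactly when $a,b<0$. Orderings with $0<x<1$, with $x<0$, and with $x>1$ show in turn that $\epsilon_0,\epsilon_1,\epsilon_2$ vanish. Thus, for every $F$,
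$$\pi_2\widetilde K=(G\otimes G)\big/\big\langle\, a\otimes(-a),\ \ d\,(x\otimes y)\ \text{ for }x+y-1\in N_F\,\big\rangle .$$

Suppose a prime $p$ divides $d$, and take $F=\mathbb Q$. In terms of the 2-adic and 3-adic valuations,
$$\{a,b\}\mapsto v_2(a)v_3(b)-v_3(a)v_2(b)\pmod p$$
then defines a homomorphism on $K_2(\mathbb Q)$. It is nonzero on $\{3,-2\}$, contradicting the Steinberg relation. Hence $d=\pm1$, and (3.1) finishes the proof. ∎

## 7. Weights on valuated matroids

From now on $F=\mathbb T_\Gamma$, written additively, and $\overline{\mathbb R}=\mathbb R\cup\{\infty\}$. A valuated matroid is a function $\nu$ from $r$-subsets to $\Gamma\cup\{\infty\}$, finite exactly on bases and taken up to a constant. For $u\in\overline{\mathbb R}^E$ put
$$\varphi_M(u)=\min_B\big(\nu(B)+u(B)\big),\qquad u(B)=\sum_{e\in B}u(e).$$
A basis attaining a finite minimum is a *$u$-minimizer*. We write $\wedge$ and $\vee$ for pointwise minimum and maximum, and $1_A$ for an indicator vector.

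We use three standard facts from [DW], [M1, Section 5.2] and [M2, Chapters 6, 8 and 9].

- **(V1)** If $\varphi(u)<\infty$, the $u$-minimizers are the bases of a matroid. Also $\varphi(u\wedge v)+\varphi(u\vee v)\ge\varphi(u)+\varphi(v)$. For infinite entries, this inequality follows by a limit.
- **(V2)** Given $\omega\colon E'\times E\to\Gamma\cup\{\infty\}$, the function $B'\mapsto\min_\sigma\big(\nu(\sigma B')+\sum_{t\in B'}\omega(t,\sigma t)\big)$, minimized over injections $\sigma\colon B'\to E$, is a valuated matroid on $E'$ unless it is identically $\infty$.
- **(V3)** Partition $E$ into blocks, and let $f(a)$ be the minimum of $\nu$ over sets having $a_j$ elements in block $j$. Then $f$ is M-convex. Consequently $f$ is determined by $y\mapsto\min_a(f(a)+a\cdot y)$, which is $\varphi$ on finite block-constant vectors. For each $y$, the minimizing $a$ are the lattice points of an integral polytope whose edges are parallel to vectors $e_i-e_j$.

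Call $u$ *adapted to $A$* if some $u$-minimizer is compatible with $A$. Every basis has at least $r(E)-r(A)$ elements outside $A$. So, when $\varphi(u)<\infty$, adaptedness is equivalent to
$$\varphi(u+N1_{E\setminus A})=\varphi(u)+N\big(r(E)-r(A)\big) \tag{7.1}$$
for one, or for all, $N>0$. The inequality $\ge$ always holds.

**Lemma 7.1.**

*(a) If $u\ge u'$ and $\varphi(u)=\varphi(u')<\infty$, then $\varphi(u\wedge v)=\varphi(u'\wedge v)$ for all $v$.*

*(b) Suppose $u$ is adapted to $A$ and $\varphi(v)<\infty$. If $v\le u$ on $A$ and $v\ge u$ off $A$, then $v$ is adapted to $A$.*

*Proof.* (a) Apply (V1) to $u'$ and $u\wedge v$. Their meet is $u'\wedge v$ and their join is at most $u$, so $\varphi(u'\wedge v)\ge\varphi(u\wedge v)$. The reverse inequality is monotonicity.

(b) Put
$$\delta(u)=\varphi(u+1_{E\setminus A})-\varphi(u)=\varphi(u-1_A)-\varphi(u)+r(E).$$
Let $u'$ agree with $v$ on $A$ and with $u$ elsewhere. Applying (V1) to $u$ and $u'+1_{E\setminus A}$ gives $\delta(u')\le\delta(u)$. Applying it to $u'$ and $v-1_A$ gives $\delta(v)\le\delta(u')$. Now use (7.1). ∎

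Let $M\in\mathcal W_n$ have layers $M_1,\dots,M_n$. Call $u$ *adapted* if it is adapted to every $A_i$. By (V1), a single minimizer is then compatible with the whole flag. By (M2), the restriction of $u$ to each $M|A_j/A_i$ is adapted, and
$$\varphi_M(u)=\sum_i\varphi_{M_i}(u)+\text{const}, \tag{7.2}$$
with a constant independent of the adapted vector $u$.

Let $\Xi_p=\overline{\mathbb R}^{\,p+1}\setminus\{(\infty,\dots,\infty)\}$. For a tuple $\mathbf w=(w_0,\dots,w_p)$ in $(\Gamma\cup\{\infty\})^E$ and $x\in\Xi_p$, put $\mathbf w(x)=\bigwedge_j(w_j+x_j)$.

**Definition 7.2.** The poset $P_p(M)$ consists of the tuples for which every $\mathbf w(x)$ is adapted. We put $\mathbf w\preceq\mathbf w'$ when $w_j\ge w_j'$ and $\varphi(w_j)=\varphi(w_j')$ for all $j$. Reindexing tuples makes $P_\bullet(M)$ a simplicial poset.

**Lemma 7.3.** *The realization of $P_\bullet(M)$ is contractible.*

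*Proof.* We claim that, for any finite set of tuples from the $P_p(M)$, there is an adapted $z\in\Gamma^E$ such that appending $z$ to any of them gives an element of $P_{p+1}(M)$. Granting this, fix a nerve degree $m$. Every finite subcomplex of the simplicial set $p\mapsto N_mP_p(M)$ can be coned off using the constant chain at $z$. These simplicial sets are therefore contractible, and the lemma follows.

For the claim, let $c>0$ bound the absolute values of all finite values of $\nu$ and of the given tuples. Choose $\kappa\in\Gamma$ with $\kappa>6c$, and let $z=i\kappa$ on the $i$th layer. We must show that $v=u\wedge(z+t)$ is adapted, where $u=\mathbf w(x)$ and $t\in\mathbb R$. After adding a constant we may assume $\min_jx_j=0$. Then $u\ge-c$ everywhere, and $u\le c$ on some spanning set $S$.

Fix $A=A_i$ with $0<i<n$, and put $s=(i+1)\kappa+t$.

Suppose first that $s\le3c$. Then $v\le s-\kappa$ on $A$, and $v\ge s-4c$ off $A$. If a basis is not compatible with $A$, one of its elements outside $A$ can be exchanged for an element of $A$. This lowers $\nu+v$ by at least $\kappa-6c>0$. So every minimizer is compatible with $A$. The same exchange shows that $z$ itself is adapted.

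Suppose now that $s>3c$. Let $v'$ agree with $v$ on $A$ and with $u$ elsewhere. It is adapted to $A$ by Lemma 7.1(b). We have $v\le v'$, and the two differ only where $v>3c$. No $v$-minimizer contains such an element, since exchanging it for an element of $S$ would lower $\nu+v$. Hence $\varphi(v)=\varphi(v')$, and a compatible $v'$-minimizer is also a $v$-minimizer. ∎

## 8. The K-theory of valuated matroids

We now compare $\mathcal W_\bullet$ with a commutative monoid of functions.

Weights can be pushed forward along a morphism of $\mathcal W_n$: translate them so that $\nu+w$ is unaffected by the rescaling, and extend them by $\infty$. This preserves $\varphi$ and adaptedness, so $P_p$ is a functor on $\mathcal W_n$. We henceforth suppress rescalings and treat morphisms as inclusions.

Let $\mathcal V_{n,p}$ be the Grothendieck construction of $P_p$. Restricting weights to minors makes $\mathcal V$ a bisimplicial category. To see that restriction respects $\preceq$, note that all summands in (7.2) are monotone, so equality of two comparable sums forces equality of their terms. By Thomason's theorem [Th], $|\mathcal V_{n,p}|$ is the homotopy colimit of $|P_p|$ over $\mathcal W_n$. Lemma 7.3 then gives
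$$|\mathcal V|\simeq|W|. \tag{8.1}$$

Let $H_p$ be the set of functions $x\mapsto\varphi_M(\mathbf w(x))$ on $\Xi_p$, modulo constants, for $(M,\mathbf w)\in\mathcal V_{1,p}$. Direct sums show that $H_p$ is closed under addition, so $H_\bullet$ is a simplicial commutative monoid.

Taking the functions of the layers defines $\mathcal V_{n,p}\to H_p^n$. This is constant on morphisms by Lemma 7.1(a). By (7.2), it is a bisimplicial map to the nerve of $H_p$.

**Proposition 8.1.** *Every fiber of $\mathcal V_{n,p}\to H_p^n$ is contractible.*

*Proof.* The fiber over $(h_1,\dots,h_n)$ contains a direct sum of representatives, so it is nonempty. All its objects have the same rank $r$, since adding $t$ to every coordinate of $x$ adds $rt$ to $\sum_i h_i$.

Fix disjoint sets $T_{ij}$ of size $r$, for $1\le i\le n$ and $0\le j\le p$, and let $T$ be their union. Given $(M,\mathbf w)$ in the fiber, define $M^+$ on $E\sqcup T$ by (V2) as follows. Each $e\in E$ may be matched to itself at cost $0$. Each $t\in T_{ij}$ may be matched to any $e\in A_i$ at cost $w_j(e)$.

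Then $M^+|E=M$. Place the blocks $T_{ij}$ in layer $i$. An independent subset of the enlarged set $A_i^+$ is matched to an independent subset of $A_i$, so $A_i$ spans $A_i^+$.

Let $w_j^i$ agree with $w_j$ on $A_i$ and be $\infty$ elsewhere. Each block is large enough to match an entire basis. So, for $v\in\overline{\mathbb R}^E$ and $y$ taking the value $y_{ij}$ on $T_{ij}$,
$$\varphi_{M^+}(v,y)=\varphi_M(v\wedge u_y),\qquad u_y=\bigwedge_{i,j}(w_j^i+y_{ij}). \tag{8.2}$$
The valuation of $M^+$ is invariant under permutations of each block. By (V3), it is determined by (8.2) for finite $v$ and $y$. Likewise $M^+|T$ is determined by $\varphi_M(u_y)$ for finite $y$.

Let $w_j^0$ be $0$ on $T_{1j}\cup\dots\cup T_{nj}$ and $\infty$ elsewhere, and put $w_j^+=w_j\wedge w_j^0$. By (8.2),
$$\varphi_{M^+}(\mathbf w^+(x))=\varphi_{M^+}(\mathbf w^0(x))=\varphi_M(\mathbf w(x)).$$
Take a $\mathbf w(x)$-minimizer $B$ compatible with the flag. It is also a compatible minimizer for $\mathbf w^+(x)$. Replace each $e\in B$ in layer $i$ by a distinct element of $T_{ij}$, choosing $j$ so that $\mathbf w(x)(e)=w_j(e)+x_j$. The result is a compatible minimizer for $\mathbf w^0(x)$. We therefore have morphisms
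$$(M,\mathbf w)\longrightarrow(M^+,\mathbf w^+)\longleftarrow(M^+|T,\mathbf w^0) \tag{8.3}$$
in the fiber. It remains to show that they are natural and that the last object is constant.

Pushing $\mathbf w$ forward to a larger matroid does not change the valuation on $E\sqcup T$, since the new elements have infinite weight. So naturality amounts to showing that $M^+$ is unchanged when $\mathbf w$ is replaced by $\mathbf w'\succeq\mathbf w$. By (7.1), the vectors $w_j+N1_{E\setminus A_i}$ and $w_j'+N1_{E\setminus A_i}$ have the same value of $\varphi$. For finite $v,y$ and large $N$, the first may replace $w_j^i$ in (8.2), and similarly for the second. Applying Lemma 7.1(a) to one pair $(i,j)$ at a time shows that (8.2) is unchanged.

Finally, for finite $y$ put $x_j^k=\min_{i\ge k}y_{ij}$. Then $x^1\le\dots\le x^n$, and $u_y$ agrees with $\mathbf w(x^k)$ on layer $k$. Thus $u_y\le\mathbf w(x^i)$ on $A_i$, and $u_y\ge\mathbf w(x^i)$ off $A_i$. By Lemma 7.1(b), $u_y$ is adapted. Now (7.2) gives
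$$\varphi_M(u_y)=\sum_kh_k(x^k)+\text{const}.$$
So $M^+|T$ depends only on $(h_1,\dots,h_n)$, and (8.3) contracts the fiber. ∎

*Proof of Theorem 1.3.* By (8.1) and Proposition 8.1, $|W|$ is the realization of $p\mapsto BH_p$.

The monoid $H_p$ lies in an abelian group of functions modulo constants. Let $\widehat H_p$ be the subgroup it generates. The map $BH_p\to B\widehat H_p$ is an equivalence by Theorem A, since its comma category is the directed preorder on $\widehat H_p$ given by translation by $H_p$.

By Proposition A.1 below, $\widehat H_p$ is the free abelian group on $\Gamma^{p+1}/\Gamma$, where $\Gamma$ acts diagonally. The simplicial operators act on this basis by reindexing, and $p\mapsto\Gamma^{p+1}/\Gamma$ is the nerve of $\Gamma$. Hence $\widehat H_\bullet\cong\mathbb Z[B\Gamma]$. Theorem 4.3 now gives
$$\pi_n\widetilde K\cong\pi_{n+1}|W|\cong H_n(B\Gamma;\mathbb Z)\cong\Lambda^n\Gamma,$$
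the last step because $\Gamma$ is torsion-free. Conclude by (3.1). ∎

## Appendix A. Tropical linear forms

For $c\in\Gamma^{p+1}$ let $\ell_c(x)=\min_j(x_j+c_j)$. This lies in $H_p$, being the function of a single coloop with weights $c_j$. Modulo constants, it depends only on the class of $c$ in $\Gamma^{p+1}/\Gamma$.

**Proposition A.1.** *The functions $\ell_c$, for $c\in\Gamma^{p+1}/\Gamma$, form a basis of $\widehat H_p$.*

*Proof.* Each function involved is determined by its restriction to $\mathbb R^{p+1}$, by letting coordinates tend to $\infty$. Let $\partial=\partial_0\partial_1\cdots\partial_p$, acting on distributions, and let $\mathbf 1=(1,\dots,1)$. Let $\lambda_\xi$ be the measure $dt$ on the line $\xi+t\mathbf 1$. Differentiating the identity
$$\min_jx_j=\int_{\mathbb R}\Big(\prod_j1_{x_j>t}-1_{0>t}\Big)\,dt$$
gives $\partial\ell_c=\lambda_{-c}$. Distinct classes give disjoint lines, so the $\ell_c$ are linearly independent.

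Now let $g\in H_p$. Apply (V3) to the matroid $M^+|T$ of Proposition 8.1, with $n=1$. This gives
$$g(x)=\min_a\big(f(a)+a\cdot x\big),$$
where $f$ is M-convex, takes values in $\Gamma\cup\{\infty\}$, and is finite at each $re_j$.

Let $\Delta_\xi$ be the polytope of minimizers at $\xi$. For small $y$,
$$g(\xi+y)=g(\xi)+\rho(y),\qquad\rho(y)=\min_{a\in\Delta_\xi}a\cdot y .$$
The edge directions of $\Delta_\xi$ imply that $\rho$ is linear on each cone given by an ordering of the coordinates. Such a function is determined by its values on indicator vectors. By Möbius inversion,
$$\rho(y)=\sum_{S\neq\varnothing}m_S\min_{j\in S}y_j\qquad\text{with }m_S\in\mathbb Z .$$
The operator $\partial$ kills the terms with $S$ proper. So $\partial g=m(\xi)\lambda_\xi$ near $\xi$, where $m(\xi)=m_{\{0,\dots,p\}}$.

If $\dim\Delta_\xi<p$, then $\partial\rho$ is invariant under translation in some direction other than $\mathbf 1$. This forces $m(\xi)=0$.

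If $\dim\Delta_\xi=p$, then $\Delta_\xi$ determines $\xi$ modulo $\mathbb R\mathbf 1$, so only finitely many lines occur. Consecutive lattice points on an edge of direction $e_i-e_j$ show that $\xi_i-\xi_j\in\Gamma$. These directions connect all the indices, so each line has a representative $\xi\in\Gamma^{p+1}$.

Summing over these representatives, $h=g-\sum_\xi m(\xi)\ell_{-\xi}$ satisfies $\partial h=0$. Its alternating sum over the vertices of any box therefore vanishes:
$$\sum_{S\subset\{0,\dots,p\}}(-1)^{|S|}h(x^S)=0,$$
where $x^S$ is obtained from $x$ by replacing the coordinates in $S$ by $-N$.

Let $x$ range over a bounded set, and take $N$ large. For $S\ne\varnothing$, the minimum defining $g(x^S)$ is attained at some $a$ supported in $S$, because $f(re_j)$ is finite. Thus $g(x^S)$ is independent of $x$, and the same holds for each $\ell_{-\xi}(x^S)$. It follows that $h$ is constant on every bounded set, hence constant. So $g=\sum_\xi m(\xi)\ell_{-\xi}$ in $\widehat H_p$. ∎
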